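\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\draw}{\mathsf{draw}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Attr}{\mathrm{Attr}}
\newcommand{\adr}{\mathrm{adr}}
\newcommand{\back}{\mathrm{back}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\cpre}{\mathrm{cpre}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\nxt}{\mathrm{next}}

\title{Rank-Based Disambiguation of\\ Alternating Parity Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Unambiguous B\"uchi automata (UBAs) can take the place of deterministic automata
in the verification of Markov chains, so it matters how cheaply they can be built
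from alternating automata. Direct constructions are known for weak alternating
automata. Passing through them costs $2^{\bigO(n^2\log n)}$ states for an
alternating B\"uchi or co-B\"uchi automaton with $n$ states, and the exponential
of a quasi-polynomial for a parity automaton. We translate every alternating
parity automaton with $n$ states and $d$ priorities into a UBA with
$n!\cdot 2^{\bigO(nd)}$ states. For every fixed $d\ge 3$, this shows that the
worst-case cost is $(\Theta(n))^n$. For two priorities we need roughly $(0.76n)^n$
states. In the co-B\"uchi case, this is within a polynomial factor of the lower
bound for arbitrary nondeterministic B\"uchi automata. The construction splits
the acceptance game into nested blocks in which neither player can win, and
verifies the blocks in a round-robin fashion. The same decomposition gives a singly
exponential backward determinization and a polynomial-space algorithm for model
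checking Markov chains against alternating parity automata.
\end{abstract}

\section{Introduction}

Alternating automata on infinite words are a standard intermediate step between
temporal specifications and verification algorithms. Their transitions mirror the
Boolean structure of a formula, and the parity condition mirrors the nesting of
its fixpoints. Most algorithms, however, need an automaton without alternation,
and some need more. For instance, the probability that a Markov chain satisfies
a property cannot simply be read off a product with a nondeterministic B\"uchi
automaton (NBA), since one word may be counted several times. Determinization
solves this problem, but it is doubly exponential for alternating automata. It is
enough to have an \emph{unambiguous} B\"uchi automaton (UBA), i.e., one with at
most one accepting run on each word: the probability can then be computed in
polynomial time, and even in NC~\cite{BaierKKMW23}.

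Singly exponential constructions of UBAs are known for two kinds of input:
(i)~NBAs with $n$ states can be disambiguated with roughly $(0.76n)^n$
states~\cite{KarmarkarJC13}, and (ii)~\emph{weak} alternating automata can be
translated into UBAs with roughly $(0.53n)^n$ states by a construction of Li,
Schewe, and Vardi~\cite{LiSV23}. For other alternating automata, the best
published route that we know of first makes the automaton weak. This step is
quadratic for the B\"uchi and co-B\"uchi conditions~\cite{KupfermanV01} and
quasi-polynomial for the parity condition~\cite{BokerL18,DaviaudJL19}, and its
cost ends up in the exponent. The resulting UBAs have $2^{\bigO(n^2\log n)}$ and
$2^{n^{\bigO(\log n)}}$ states respectively. The lower bound inherited from
B\"uchi complementation is only about $(0.76n)^n$~\cite{Yan08}. This leaves open
whether removing alternation becomes substantially more expensive when the result
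has to be unambiguous.

In this paper, we show that for co-B\"uchi automata, and for parity automata with
any fixed number $d\ge3$ of priorities, it does not. We translate an alternating
parity automaton with $n$ states and $d$ priorities into a UBA with
$n!\cdot 2^{\bigO(nd)}$ states (Theorems~\ref{thm:correct} and~\ref{thm:size}).
The bound is singly exponential for all $d$. It is optimal up to a factor
$2^{\bigO(n)}$ for every fixed $d\ge 3$, and up to a constant in the exponent for
$3\le d=\bigO(\log n)$. For B\"uchi and co-B\"uchi automata we obtain roughly
$(0.76n)^n$ states, which for co-B\"uchi automata is optimal up to a
\emph{polynomial} factor (Theorem~\ref{thm:lower}).

The main obstacle is that a UBA must guess a certificate of acceptance and also
reject all competing certificates. One can ask for the least ranking of the
acceptance game. But minimality says that the opponent wins certain other parity
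games, and these claims need unique certificates of their own. We deal with both
players at once by using games with draws in which \emph{neither} player can win.
Such a game has exactly one suitable decomposition into disjoint blocks that are
games of the same kind with one priority fewer. Iterating this step labels each
word in a unique way. The labelling is characterized by local equations and
reachability conditions, and the latter can be verified unambiguously one at a
time.

We also use the labelling to build backward deterministic automata with
$2^{\bigO(nd\log(nd))}$ states, and we conclude that model checking Markov chains
against alternating parity automata is PSPACE-complete.

\section{Preliminaries}

Let $\Sigma$ be a finite alphabet. Words $w=w_0w_1\ldots\in\Sigma^\omega$ are
infinite. For a set $X$, we write $\mathbb{B}^+(X)$ for the formulae built from
elements of $X$ using $\land$ and $\lor$.

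\paragraph{Alternating Parity Automata.}
An \emph{alternating parity automaton} (APA) is a tuple $\A=(Q,\delta,q_0,\Pi)$.
Here $Q$ is a set of $n$ states, $q_0\in Q$ is the initial state,
$\Pi=\{\ell,\ldots,h\}\subseteq\omega$ is an interval of $d$ \emph{priorities},
and $\delta\colon Q\times\Sigma\to\mathbb{B}^+(\Pi\times Q)$. We call $\A$ a
\emph{B\"uchi} automaton if $\Pi=\{1,2\}$ and a \emph{co-B\"uchi} automaton if
$\Pi=\{0,1\}$. Priorities on states are a special case, and the constants
\emph{true} and \emph{false} can be simulated by two sinks. We fix $\A$ for the
rest of the paper.

\paragraph{Games with Draws.}
A \emph{game} $\G$ consists of a set $V\subseteq Q\times\omega$ of vertices and,
for each $v=(q,i)\in V$, a positive Boolean formula $\varphi_v$ over \emph{moves}.
We call $i$ the \emph{level} of $v$. A move is either a pair $(c,u)$, where
$c\in\Pi$ and $u\in V$ is on level $i+1$, or one of the \emph{terminals} $\win_0$,
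$\win_1$, and $\draw$. We call $(c,u)$ a \emph{$c$-move}.

In a round at $v$, player~0 resolves the disjunctions and player~1 the
conjunctions of $\varphi_v$ until a single move is left. A terminal ends the play
with the indicated outcome, and after $(c,u)$ the play continues at $u$. An
infinite play is won by player $c\bmod 2$, where $c$ is the largest priority that
occurs infinitely often. Player~$\sigma$ \emph{wins} from $v$ if it has a strategy
under which it wins all plays from $v$. It \emph{survives} from $v$ if it has a
strategy under which player $1-\sigma$ wins no play from $v$. A game is
\emph{balanced} if both players survive from every vertex.

A player \emph{can force} a set $M$ of moves at $v$ if it can make sure that the
round at $v$ ends in $M$. If $e$ maps moves to a linear order, then
$\val_\tau(\varphi,e)$ is the value of $\varphi$ under $e$ when the connective of
player~$\tau$ is read as $\min$ and the other one as $\max$. We use the following
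standard facts without further mention.
\begin{itemize}
\item A player can force $M$ iff its opponent cannot force the complement of $M$.
\item $\val_\tau(\varphi_v,e)\le x$ iff $\tau$ can force $\{m\mid e(m)\le x\}$
  at $v$.
\item A player survives from $v$ iff its opponent does not win from $v$.
\end{itemize}
The first two follow by induction on the formula. The third is determinacy of
parity games~\cite{EmersonJ91,Zielonka98}, with draws counted in favour of the
first player.

The \emph{acceptance game} $\G_w$ has the vertices $Q\times\omega$. The formula of
$(q,i)$ is $\delta(q,w_i)$, with each $(c,q')$ read as $(c,(q',i+1))$. The
language $\mathcal{L}(\A)$ consists of the words $w$ such that player~0 wins
$\G_w$ from $(q_0,0)$.

\paragraph{Unambiguous Automata.}
An NBA has a set of initial states and a set of accepting states. A run is
accepting if it starts in the former and visits the latter infinitely often. A UBA
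is an NBA with at most one accepting run on every word. The states of the UBA that
we construct are called \emph{macrostates}.

\section{A Canonical Decomposition of the Acceptance Game}\label{sec:decomp}

Our aim is a labelling of $\G_w$ that reveals the winner of every vertex and that
is the only solution of a list of simple conditions. We first express the
correctness of a guess of the winners by saying that two games are balanced. We
then split a balanced game into balanced games with one priority fewer, and repeat
this until no priority is left.

\subsection{From Winning Regions to Balanced Games}

Let $s\colon Q\times\omega\to\{0,1\}$ be a guess of the winners in $\G_w$. We
confine each player to the region that it claims, and we allow the opponent to
settle for a draw at any time. Formally, for $\sigma\in\{0,1\}$, the game
$\G_w^{s,\sigma}$ has the vertices $s^{-1}(\sigma)$. To obtain the formula of $v$,
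replace in $\varphi_v$ every move $(c,u)$ with $s(u)\ne\sigma$ by
$\win_{1-\sigma}$, and call the result $\psi$. The formula is $\psi\land\draw$ if
$\sigma=0$ and $\psi\lor\draw$ if $\sigma=1$.

\begin{lemma}\label{lem:winners}
Player $s(v)$ wins $\G_w$ from $v$ for every $v$ iff both $\G_w^{s,0}$ and
$\G_w^{s,1}$ are balanced.
\end{lemma}

All proofs that are not given in the main text are in Appendix~\ref{app:proofs}.

\subsection{Removing the Top Priority}\label{sec:step}

Let $\G$ be a game with vertices $V$ whose priorities are at most $p$. Let
$\sigma=p\bmod 2$ be the player who benefits from $p$, and let $\tau=1-\sigma$. We
use ranks in the style of Kupferman and Vardi~\cite{KupfermanV01}. Player~$\tau$
never lets the rank grow, can force the play out of every even rank, and allows a
$p$-move from an odd rank only if the rank drops.

A function $r\colon V\to\omega$ is extended to moves by
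\begin{gather*}
\hat r(\win_\tau)=-1,\qquad \hat r(\draw)=0,\qquad \hat r(\win_\sigma)=\infty,\\
\hat r(c,u)=\begin{cases} r(u)+1&\text{if $c=p$ and $r(u)$ is odd,}\\
r(u)&\text{otherwise.}\end{cases}
\end{gather*}
For $U\subseteq V$, let $M(U)=\{\win_\tau,\draw\}\cup\{(c,u)\mid u\in U\}$. The
\emph{attractor} $\Attr(U)$ is the union of the increasing \emph{stages} $U^0=U$
and
\[
U^{t+1}=U\cup\{v\in V\mid\tau\text{ can force }M(U^t)\text{ at }v\}.
\]
Since formulae are finite, it is the least set $A\supseteq U$ that contains every
vertex at which $\tau$ can force $M(A)$. We write $V_{\le k}=\{v\mid r(v)\le k\}$.

\begin{definition}
A \emph{$p$-ranking} of $\G$ is a function $r\colon V\to\omega$ with a finite
range such that
\begin{itemize}
\item[] \textup{(R1)} $r(v)=\val_\tau(\varphi_v,\hat r)$ for all $v\in V$, and
\item[] \textup{(R2)} $r^{-1}(2j)\subseteq\Attr(V_{\le 2j-1})$ for all
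  $j\in\omega$.
\end{itemize}
\end{definition}

These conditions ignore the lower priorities, so a game may have many
$p$-rankings. We pass the lower priorities on to smaller games. For any
$r\colon V\to\omega$, the $j$-th \emph{block} is $B_j=r^{-1}(\{2j,2j+1\})$. The
$j$-th \emph{block game} $\G_j$ has the vertices $B_j$, and its formulae are those
of $\G$ with each move $m$ replaced by
\[
\begin{cases}
\win_\tau&\text{if }\hat r(m)<2j,\\
\win_\sigma&\text{if }\hat r(m)>2j+1,\\
\draw&\text{if $\hat r(m)=2j$ and $m$ is a $p$-move,}\\
m&\text{otherwise.}
\end{cases}
\]
The value of $\hat r$ on a $p$-move is even. Hence the non-terminal moves of
$\G_j$ are exactly the moves of priority below $p$ that stay in $B_j$.

Intuitively, survival of $\tau$ in the block games says that no rank is too small,
and survival of $\sigma$ says that no rank is too large. The next two lemmas are
the core of the paper.

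\begin{lemma}\label{lem:unique}
Let $r$ be a $p$-ranking of $\G$ whose block games are all balanced. Then $\G$ is
balanced, and no other $p$-ranking of $\G$ has this property.
\end{lemma}

\begin{lemma}\label{lem:exists}
If $\G$ is balanced, then it has a $p$-ranking whose block games are all balanced.
Moreover, there is $m\le n$ such that all its ranks are at most $2m$ and each of
the ranks $1,3,\ldots,2m-1$ occurs on all but finitely many levels.
\end{lemma}

\begin{example}
Take a one-letter alphabet $\{a\}$, the priorities $\{1,2,3\}$, and the
transitions $\delta(x,a)=(c,x)\lor(3,y)$ and $\delta(y,a)=(2,y)$, where
$c\in\{1,2\}$. Player~0 wins everywhere, so let $s$ be constantly $0$ and consider
$\G_w^{s,0}$. Give $y$ the rank~1 on all levels. For both values of $c$, we get a
3-ranking by giving $x$ the rank~1, and another one by giving it the rank~2.

With the rank~1, the move $(3,y)$ becomes $\win_1$ in the block game, so player~0
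survives from $x$ only if $c=2$. With the rank~2, the formula of $x$ in its block
game is $((c,x)\lor\draw)\land\win_0$, so player~1 survives only if $c=1$. Thus
balance selects one of the two rankings in each case. For $c=2$, the rank~2
describes a correct winning strategy of player~0, and it is rejected only because
it is too large. \qed
\end{example}

\subsection{The Valid Labelling}

We now apply the decomposition to all priorities, from $h$ down to $\ell$. A
\emph{label} is a tuple $x=(s,r_h,\ldots,r_\ell)\in\{0,1\}\times\omega^d$. For
$\ell-1\le p\le h$, its \emph{$p$-address} is
\[
\adr_p(x)=(s,\lfloor r_h/2\rfloor,\ldots,\lfloor r_{p+1}/2\rfloor).
\]
A \emph{labelling} of $w$ is a map $\lambda$ from $Q\times\omega$ to labels that
has a finite range. We denote its components by $s$ and $r_p$ again. For each
$p$-address $\alpha$, it determines a game $\G^\alpha$ on the vertices with this
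address:
\begin{itemize}
\item $\G^{(\sigma)}=\G_w^{s,\sigma}$ for the $h$-addresses $(0)$ and $(1)$, and
\item for $p\in\Pi$ and a $p$-address $\alpha$, the game $\G^{(\alpha,j)}$ is the
  $j$-th block game of $\G^\alpha$ with respect to the priority $p$ and the
  function $r_p$.
\end{itemize}
If $\alpha$ is a $p$-address, then all priorities in $\G^\alpha$ are at most $p$.

\begin{definition}
A labelling is \emph{consistent} if
\begin{itemize}
\item $s(v)=0$ iff player~0 can force $\{(c,u)\mid s(u)=0\}$ at $v$ in $\G_w$, and
\item $r_p$ satisfies \textup{(R1)} in $\G^\alpha$ for every $p\in\Pi$ and every
  $p$-address $\alpha$.
\end{itemize}
It is \emph{valid} if, in addition, each $r_p$ satisfies \textup{(R2)} in these
games.
\end{definition}

Validity mentions neither balance nor the parity condition. Nevertheless, it
determines the labelling.

\begin{theorem}\label{thm:labelling}
Every word $w$ has exactly one valid labelling. In this labelling, player $s(v)$
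wins $\G_w$ from $v$ for every $v$.
\end{theorem}

\begin{proof}
For existence, let $s$ give the true winners. It satisfies the first consistency
condition, and $\G^{(0)}$ and $\G^{(1)}$ are balanced by Lemma~\ref{lem:winners}.
For $p=h,\ldots,\ell$, apply Lemma~\ref{lem:exists} to each game with a
$p$-address. This defines $r_p$, with values at most $2n$, and makes the games
with $(p-1)$-addresses balanced.

For uniqueness, take any valid labelling. Let $\alpha$ be an $\ell$-address and
$v$ a vertex of $\G^{(\alpha,j)}$. By (R1) in $\G^\alpha$, with $\sigma$ and
$\tau$ taken for $p=\ell$, player~$\tau$ can force $\hat r_\ell\le 2j+1$ at $v$
and player~$\sigma$ can force $\hat r_\ell\ge 2j$. So neither has to lose in the
first round of $\G^{(\alpha,j)}$. All moves of this game are terminals, so it is
balanced. By Lemma~\ref{lem:unique} and induction on $p=\ell,\ldots,h$, all games
$\G^\alpha$ are balanced.

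Now Lemma~\ref{lem:winners} determines $s$. If $s,r_h,\ldots,r_{p+1}$ are
determined, then so are the games with $p$-addresses, and Lemma~\ref{lem:unique}
determines $r_p$ on each of them. \qed
\end{proof}

\section{Disambiguation of Alternating Parity Automata}\label{sec:uba}

In this section, we build a UBA that guesses the valid labelling level by level.
We first deal with consistency (Sec.~\ref{sec:tight}) and with condition~(R2)
(Sec.~\ref{sec:zones}). We then give the automaton (Sec.~\ref{sec:aut}) and bound
its size (Sec.~\ref{sec:bounds}).

\subsection{Tight Level Labellings}\label{sec:tight}

A \emph{level labelling} is a map from $Q$ to labels. The $i$-th level of a
labelling $\lambda$ is $\lambda_i\colon q\mapsto\lambda(q,i)$. Consistency says
that each level is computed from the next one.

\begin{lemma}\label{lem:back}
There are total functions $\back_a$ on level labellings, for $a\in\Sigma$, such
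that a labelling $\lambda$ of $w$ is consistent iff
$\lambda_i=\back_{w_i}(\lambda_{i+1})$ for all $i$. In that case, the formula of
$(q,i)$ in the game of its $p$-address, with level numbers omitted, is a function
$\varphi^p(q,w_i,\lambda_{i+1})$ of the displayed arguments. Both $\back_a$ and
$\varphi^p$ are computable in polynomial time.
\end{lemma}

To reduce the number of level labellings, we adapt the tight rankings of Friedgut,
Kupferman, and Vardi~\cite{FriedgutKV06}. A level labelling $f$ is \emph{tight} if
\begin{itemize}
\item for every $p\in\Pi$ and every $p$-address $\alpha$, there is $m\ge0$ with
\[
\{1,3,\ldots,2m-1\}\subseteq\{r_p(f(q))\mid\adr_p(f(q))=\alpha\}
\subseteq\{0,\ldots,2m\},\quad\text{and}
\]
\item each of its labels has $r_\ell=0$, and has $r_h=0$ if $s=h\bmod 2$.
\end{itemize}
All ranks of a tight level labelling are at most $2n$.

\begin{lemma}\label{lem:tight}
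In the valid labelling of a word, all ranks are at most $2n$ and all but finitely
many levels are tight.
\end{lemma}

\subsection{Checking the Attractors}\label{sec:zones}

Condition (R2) makes one claim for each even rank of each game. The usual
breakpoint construction~\cite{MiyanoH84} would verify it by guessing a strategy
for $\tau$, and this guess is not unique. We instead compute backwards from a
deadline.

A \emph{zone} is a triple $z=(p,\alpha,j)$, where $p\in\Pi$, $\alpha$ is a
$p$-address, and $j\in\omega$. Its states in a level labelling $f$ are
\[
D_z(f)=\{q\mid\adr_p(f(q))=\alpha\text{ and }r_p(f(q))=2j\}.
\]
Let $f=\back_a(g)$, $X\subseteq D_z(g)$, and $\tau=1-(p\bmod2)$. We define
$\pre_{z,a,g}(X)$ as the set of all $q\in D_z(f)$ such that, in
$\varphi^p(q,a,g)$, player~$\tau$ can force
\[
\{\win_\tau,\draw\}\cup\{(c,q')\mid r_p(g(q'))<2j\text{ or }q'\in X\}.
\]
This operator is monotone in $X$. For a consistent labelling $\lambda$ of $w$ and
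$i<k$, let
\[
X_z(k,k)=\emptyset,\qquad X_z(i,k)=\pre_{z,w_i,\lambda_{i+1}}(X_z(i+1,k)).
\]
Intuitively, $X_z(i,k)$ contains the states from which $\tau$ can leave the zone
by level~$k$. By monotonicity, $X_z(i,k)\subseteq X_z(i,k+1)$. We say that $z$ is
\emph{cleared on $[i,k]$} if $i<k$ and $X_z(i,k)=D_z(\lambda_i)$.

\begin{lemma}\label{lem:cleared}
For a consistent labelling, the following are equivalent:
\begin{enumerate}
\item it is valid;
\item for every zone $z$ and every $i$, $z$ is cleared on some $[i,k]$;
\item for every zone $z$ and infinitely many $i$, $z$ is cleared on some $[i,k]$.
\end{enumerate}
\end{lemma}

\subsection{The Round-Robin Automaton}\label{sec:aut}

By the third condition of Lemma~\ref{lem:cleared}, the zones can take turns.
Sharing one breakpoint in this way is known from B\"uchi complementation: Schewe
cycles through the even ranks~\cite{Schewe09}, and Havlena \emph{et al.}\ cycle
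through the blocks of a decomposition~\cite{HavlenaLLST23}. To keep the run
unique, we end the turn of $z$ that starts at level $i$ at the \emph{least} $k$
such that $z$ is cleared on $[i,k]$. At an intermediate level $t$, the automaton
holds both $X_z(t,k)$ and $X_z(t,k-1)$. The first set shows that the deadline $k$
suffices, and the second that $k-1$ does not.

Let $\Z$ be the set of zones $(p,\alpha,j)$ such that $j$ and all entries of
$\alpha$ are at most~$n$, and $j=0$ if $p=\ell$. If $f$ is tight and $z\notin\Z$,
then $D_z(f)=\emptyset$. Fix $z_0\in\Z$ and a cyclic order on $\Z$ with the
successor function $\nxt$. Let $\Win(f)=\{q\mid s(f(q))=0\}$. For $W\subseteq Q$,
let $\cpre_a(W)$ be the set of states $q$ such that player~0 can force
$\Pi\times W$ in $\delta(q,a)$. Note that $\Win(\back_a(g))=\cpre_a(\Win(g))$.

The automaton $\U(\A)$ has three kinds of macrostates, where $f$ is tight and
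$z\in\Z$:
\begin{itemize}
\item \emph{waiting} macrostates $W\subseteq Q$,
\item \emph{checkpoints} $(f,z)$, and
\item \emph{inner} macrostates $(f,z,X,X')$ with $X'\subseteq X\subseteq D_z(f)$.
\end{itemize}
The checkpoints are accepting. The initial macrostates are the sets $W$ with
$q_0\in W$ and the checkpoints $(f,z_0)$ with $q_0\in\Win(f)$. The transitions over
$a$ are listed below. In the list, $g$ is tight, $f=\back_a(g)$, and $\pre$ stands
for $\pre_{z,a,g}$. In (U3)--(U6), $f$ has to be tight as well.
\[
\begin{array}{l@{\quad}rcl@{\quad}l}
\text{(U1)}&\cpre_a(W)&\to&W\\
\text{(U2)}&\Win(f)&\to&(g,z_0)&\text{if $f$ is not tight}\\
\text{(U3)}&(f,z)&\to&(g,\nxt(z))&\text{if }\pre(\emptyset)=D_z(f)\\
\text{(U4)}&(f,z)&\to&(g,z,X,X')&\text{if }\pre(X)=D_z(f)\ne\pre(X')\\
\text{(U5)}&(f,z,\pre(X),\pre(X'))&\to&(g,z,X,X')\\
\text{(U6)}&(f,z,\pre(\emptyset),\emptyset)&\to&(g,\nxt(z))
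\end{array}
\]
Rule (U2) makes the automaton stop waiting right after the last level that is not
tight, so this moment is unique too.

\begin{theorem}\label{thm:correct}
$\U(\A)$ is unambiguous and accepts $\mathcal{L}(\A)$. If $q_0\in W$ and
$q_0\in\Win(f)$ are negated in the definition of the initial macrostates, the
automaton is unambiguous and accepts $\Sigma^\omega\setminus\mathcal{L}(\A)$.
\end{theorem}

\subsection{Upper and Lower Bounds}\label{sec:bounds}

Let $T(n,m)$ be the number of maps from an $n$-element set to $\{0,\ldots,2m-1\}$
that take every odd value, and let $T(n)=\max_{1\le m\le n}T(n,m)$. Clearly
$T(n)\ge T(n,n)=n!$. This is the quantity behind the figure $(0.76n)^n$ in B\"uchi
complementation~\cite{Yan08,Schewe09}. We write ``roughly $(0.76n)^n$'' for bounds
within a polynomial factor of it.

\begin{theorem}\label{thm:size}
$\U(\A)$ has $n!\cdot2^{\bigO(nd)}$ macrostates. For $d=2$, it has
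$\bigO(n^2\,T(n))$ macrostates.
\end{theorem}

The reason is that the addresses of a tight level labelling have no gaps. Once the
states are sorted by address, each address is determined by the position at which
it first differs from the previous one. So a single factor $n!$ serves all
priorities, and only the parities of the ranks are stored for each priority
separately.

For the lower bound, we use Yan's theorem~\cite[Sec.~4.2]{Yan08}: for every
$k\ge1$, there is an NBA with $k+1$ states such that every NBA for its complement
has at least $T(k)$ states. (Yan denotes $T(k)$ by $L(k+1)$.) Let $u_\Pi(n)$ be
the number of states that a UBA needs in the worst case, over all alphabets, for
the language of an APA with $n$ states and priorities in $\Pi$.

\begin{theorem}\label{thm:lower}
For co-B\"uchi automata with $n\ge4$ states,
\[
T(n-3)\le u_{\{0,1\}}(n)\le\bigO(n^5)\cdot T(n-3).
\]
For $d=|\Pi|\ge3$, we have $u_\Pi(n)=(\Theta(n))^n$ if $d$ is fixed,
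$u_\Pi(n)=n^{(1+o(1))n}$ if $d=o(\log n)$, and $u_\Pi(n)=2^{\Theta(n\log n)}$ if
$d=\bigO(\log n)$. All the lower bounds hold even for NBAs that are not
unambiguous.
\end{theorem}

\section{Further Uses of the Construction}\label{sec:uses}

\subsection{Backward Determinization}

A \emph{backward deterministic} automaton~\cite{CartonM03,PreugschatW17} has a
finite set $P$ of states, a function $\rho\colon\Sigma\times P\to P$, and several
acceptance sets of transitions. A run on $w$ is a sequence with
$y_i=\rho(w_i,y_{i+1})$ for all $i$. It is \emph{final} if it uses every
acceptance set infinitely often. Each word must have exactly one final run, and
the word is accepted if this run starts in an initial state.

This is stronger than unambiguity, since the state at a position may depend only
on the remaining suffix. The valid labelling has this property, but the
round-robin schedule does not. We therefore verify all zones in parallel. Together
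they are described by a weak automaton with only $nd$ states, to which we apply
the construction of Preugschat and Wilke~\cite{PreugschatW17}.

\begin{theorem}\label{thm:backward}
Every APA with $n$ states and $d$ priorities has an equivalent backward
deterministic automaton with $2^{\bigO(nd\log(nd+1))}$ states and $nd+1$
acceptance sets.
\end{theorem}

For alternating B\"uchi automata, this gives $2^{\bigO(n\log n)}$ states, whereas
combining \cite{KupfermanV01} with \cite{PreugschatW17} gives
$2^{\bigO(n^2\log n)}$. The order of the exponent is optimal for every fixed
$d\ge2$. Indeed, a backward deterministic automaton with $N$ states and $k$
acceptance sets yields NBAs with $N(k+1)$ states for its language and for the
complement. So $N(k+1)\ge T(n-3)$ for the co-B\"uchi automata of
Theorem~\ref{thm:lower} and for their B\"uchi duals.

\subsection{Model Checking Markov Chains}

Baier \emph{et al.}~\cite[Thm.~19]{BaierKKMW23} show that the probability that a
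finite Markov chain with rational probabilities produces a word accepted by a
given UBA is computable in NC. Together with $\U(\A)$, this gives the following.

\begin{corollary}\label{cor:markov}
The probability that a Markov chain $\mathcal{M}$ produces a word of
$\mathcal{L}(\A)$ is computable in time
$(|\mathcal{M}|+|\A|)^{\bigO(1)}\cdot2^{\bigO(n(d+\log n))}$. Deciding whether it
exceeds a given rational number is PSPACE-complete, also when $d$ is part of the
input.
\end{corollary}

\section{Related Work}

The closest work is that of Karmarkar, Joglekar, and
Chakraborty~\cite{KarmarkarJC13} and that of Li, Schewe, and Vardi~\cite{LiSV23}.
The former disambiguate NBAs by means of rankings, improving the bound
$\bigO((3n)^n)$ of K\"ahler and Wilke~\cite{KahlerW08}. Theorem~\ref{thm:size}
extends their bound, up to a polynomial factor, to alternating B\"uchi and
co-B\"uchi automata. The latter treat weak alternating automata, generalizing
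constructions for very weak ones~\cite{JantschMBK21}. They guess the exact set of
states that accept the current suffix, and obtain uniqueness from shortest escape
times, which they record as total preorders. We also guess this set and use
shortest times, but we record a single deadline for a single zone. The guess
itself appears already in the work of Bustan, Rubin, and Vardi~\cite{BustanRV04},
who model check Markov chains against alternating B\"uchi automata without
constructing UBAs.

Several of our ingredients come from B\"uchi complementation: even and odd
ranks~\cite{KupfermanV01}, tight rankings preceded by a waiting
part~\cite{FriedgutKV06}, and round-robin checking~\cite{Schewe09,HavlenaLLST23}.
Nested rankings with a single factorial cost are used to complement
nondeterministic parity automata~\cite{CaiZ11,ScheweV14}. These constructions
need only the existence of a ranking.

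The sequence of attractors and survival regions in the proofs of
Lemmas~\ref{lem:unique} and~\ref{lem:exists} is a variant of Zielonka's
decomposition~\cite{Zielonka98}. Allowing one player to stop the game is the
retreat device of strategy improvement~\cite{BjorklundV07}. Unique certificates
for finite parity games are due to Jurdzi\'nski~\cite{Jurdzinski98}, and
Skrzypczak~\cite{Skrzypczak18} uses canonical signatures to construct unambiguous
tree languages. These certificates consist of rational numbers or ordinals, which
a finite automaton cannot store. What is new here is the recursion through
balanced block games, which gives a unique certificate with boundedly many values
on each level.

\section{Conclusion and Future Work}

We have translated alternating parity automata into UBAs with
$n!\cdot2^{\bigO(nd)}$ states. This determines the cost of the translation up to a
polynomial factor for co-B\"uchi automata and up to a factor $2^{\bigO(n)}$ for
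every fixed $d\ge3$.

There are two cases in which we do not prove optimality. (i)~If $d$ grows faster
than $\log n$, the factor $2^{\bigO(nd)}$ dominates. It comes from the parities of
the ranks, and we do not know whether it can be avoided. (ii)~Yan's bound does not
apply to UBAs for alternating B\"uchi automata, since these have equivalent NBAs
with $3^n$ states~\cite{MiyanoH84}. It would also be useful to implement the
construction and to see how many of the tight labellings are reachable for
automata that arise from specifications.

\appendix

\section{Deferred Proofs}\label{app:proofs}

\subsection{Proofs of Sec.~\ref{sec:decomp}}

\begin{proof}[of Lemma~\ref{lem:winners}]
Player $1-\sigma$ always survives in $\G_w^{s,\sigma}$ by choosing the draw.
Player~$\sigma$ cannot choose a draw, and it loses if the play leaves
$s^{-1}(\sigma)$. So it survives from $v$ iff it has a winning strategy from $v$
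in $\G_w$ that keeps the play in $s^{-1}(\sigma)$. If both games are balanced,
each $s(v)$ therefore wins from $v$. Conversely, a winning strategy never lets the
play leave the winning region of its player, so the true winners make both games
balanced. \qed
\end{proof}

For the next two proofs, fix $\G$, $p$, $\sigma$, and $\tau$ as in
Sec.~\ref{sec:step}. For $A\subseteq V$, let $\HH(A)$ be $\G$ with each move
$(p,u)$ replaced by $\draw$ if $u\in A$ and by $\win_\sigma$ otherwise. Put
$S_{-1}=\emptyset$ and, for $j\ge0$,
\[
A_j=\Attr(S_{j-1}),\qquad
S_j=\{v\in V\mid\tau\text{ survives from $v$ in }\HH(A_j)\}.
\]
These sets depend only on $\G$ and $p$. The games $\HH(A)$ and $\G_j$ arise from
$\G$ by replacing moves with terminals. Hence a strategy for one of these games
can be followed in another as long as the play continues in both. Unless stated
otherwise, we refer to moves by their names in $\G$.

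The \emph{attractor strategy} of $\tau$ for a set $U$ forces $M(U^t)$ at the
vertices of $U^{t+1}\setminus U^t$. It keeps the play in $\Attr(U)$, and after
finitely many rounds the play reaches $U$ or ends in $\win_\tau$ or $\draw$.

\begin{proof}[of Lemma~\ref{lem:unique}]
The moves with $\hat r\le2j$ are exactly those of $M(V_{\le2j})$. By (R1), we thus
have
\begin{equation}\label{eq:closed}
v\in V_{\le2j}\iff\tau\text{ can force }M(V_{\le2j})\text{ at }v.
\end{equation}
This gives $\Attr(V_{\le2j-1})\subseteq V_{\le2j}$, and together with (R2),
\begin{equation}\label{eq:attr}
V_{\le2j}=\Attr(V_{\le2j-1}).
\end{equation}

A player \emph{plays blockwise} if it follows a survival strategy in the block game
of the current vertex, and starts a new one after every $p$-move and every change
of the block. We record three properties.
\begin{itemize}
\item[(a)] If $\tau$ plays blockwise, every move taken from $B_k$ has
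  $\hat r\le2k+1$. So $\win_\sigma$ does not occur, the index of the block never
  increases, and a $p$-move from $B_k$ leads to a rank at most $2k$.
\item[(b)] If $\sigma$ plays blockwise, every move taken from $B_k$ has
  $\hat r\ge2k$. So $\win_\tau$ does not occur, and $\draw$ occurs only if $k=0$.
  Only $p$-moves can decrease the index of the block, and a $p$-move from $B_k$
  leads to a rank at least $2k-1$.
\item[(c)] A player who plays blockwise wins every infinite play with finitely
  many $p$-moves. Indeed, after the last $p$-move the index of the block is
  monotone by (a) or (b). It is bounded, so it becomes a constant $k$. A suffix of
  the play is then an infinite play of $\G_k$ that follows a survival strategy.
\end{itemize}

We first show that $\G$ is balanced. Player~$\sigma$ survives by playing
blockwise. This follows from (b), (c), and the fact that it wins all plays with
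infinitely many $p$-moves. Player~$\tau$ plays as follows. In an even rank $2j$,
it uses the attractor strategy for $V_{\le2j-1}$. When the play starts in or enters
an odd rank $2j+1$, it starts a survival strategy of $\G_j$ and follows it while
the rank stays the same. By \eqref{eq:attr} and the reasoning in (a),
$\win_\sigma$ does not occur and the rank never increases. So an infinite play
ends up in a single rank. The attractor strategies rule out an even one. In the
final rank $2j+1$ there is no $p$-move, since it would lead to a rank at most
$2j$. Hence a suffix of the play is a play of $\G_j$ that follows a survival
strategy, and $\tau$ wins it.

For uniqueness, we show by induction that $V_{\le2j}=A_j$ and $V_{\le2j+1}=S_j$
for all $j\ge0$. We have $V_{\le-1}=\emptyset=S_{-1}$. If $V_{\le2j-1}=S_{j-1}$,
then $V_{\le2j}=A_j$ by \eqref{eq:attr}. Now consider $\HH(A_j)$, whose infinite
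plays contain no $p$-move.

From a vertex of $V_{\le2j+1}$, let $\tau$ play blockwise. By (a), the terminal
$\win_\sigma$ of $\G$ does not occur, and a $p$-move leads to $V_{\le2j}=A_j$, so
it is a draw in $\HH(A_j)$. By (c), $\tau$ wins the infinite plays. Hence the
vertex is in $S_j$.

From any other vertex, let $\sigma$ play blockwise. By (b), the play stays in
blocks $B_k$ with $k\ge j+1$ until the first $p$-move. So the terminals
$\win_\tau$ and $\draw$ of $\G$ do not occur. A $p$-move leads to a rank at least
$2j+1$, so it is $\win_\sigma$ in $\HH(A_j)$. By~(c), $\sigma$ wins the infinite
plays. Hence the vertex is not in $S_j$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:exists}]
\emph{The sets form a chain.} By definition, $S_{j-1}\subseteq A_j$. We show
$A_j\subseteq S_j$ by induction. From $A_j$, let $\tau$ use the attractor strategy
for $S_{j-1}$ in $\HH(A_j)$. Every $p$-move that it allows leads to $A_j$ and is a
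draw. So the play ends without a loss for $\tau$, or it reaches $S_{j-1}$. In the
second case $j\ge1$, and $\tau$ survives from there in $\HH(A_{j-1})$. The same
strategy survives in $\HH(A_j)$ because
$A_{j-1}\subseteq S_{j-1}\subseteq A_j$.

\emph{One-step equations.} Let
\[
N_j=\{\win_\tau,\draw\}\cup\{(p,u)\mid u\in A_j\}\cup\{(c,u)\mid c<p,\ u\in S_j\}.
\]
These are exactly the moves after which $\tau$ survives in $\HH(A_j)$. We have
\begin{align}
v\in S_j&\iff\tau\text{ can force $N_j$ at }v,\label{eq:S}\\
v\in A_j&\iff\tau\text{ can force $M(A_j)$ at }v.\label{eq:A}
\end{align}
Equivalence \eqref{eq:S} unfolds one round of $\HH(A_j)$. Equivalence \eqref{eq:A}
follows from the definition of the attractor, except for the direction from left
to right when $v\in S_{j-1}$. In that case, use \eqref{eq:S} and
$N_{j-1}\subseteq M(A_j)$.

\emph{The chain reaches $V$.} At a vertex $v\in S_j\setminus A_j$, player~$\tau$
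can force $N_j$ but not $M(A_j)$. So $\varphi_v$ contains a move of
$N_j\setminus M(A_j)$, and such a move leads to $S_j\setminus A_j$. Therefore each
non-empty set $S_j\setminus A_j$ meets all but finitely many levels. These sets
are pairwise disjoint and a level has at most $n$ vertices. So there is a least
$m$ with $S_m=A_m$, and $m\le n$.

Suppose that there is a vertex outside $A_m$. Since $S_m=A_m$, player~$\sigma$
wins $\HH(A_m)$ from every such vertex. Let it follow such a winning strategy in
$\G$ and start a new one after every $p$-move. This is possible because these
moves lead outside $A_m$. Every resulting play ends in $\win_\sigma$, has
infinitely many $p$-moves, or has a suffix that is an infinite play of $\HH(A_m)$
won by $\sigma$. So $\sigma$ wins in $\G$, which contradicts the survival of
$\tau$. Hence $A_m=V$.

\emph{The ranking.} Let $r$ be $2j$ on $A_j\setminus S_{j-1}$ and $2j+1$ on
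$S_j\setminus A_j$. The claims about $m$ have just been shown, and (R2) holds by
definition. The moves with $\hat r\le2j$ are those of $M(A_j)$, and the moves with
$\hat r\le2j+1$ are those of $N_j$. By \eqref{eq:S} and \eqref{eq:A}, for every
$k\ge0$ we have $r(v)\le k$ iff $\val_\tau(\varphi_v,\hat r)\le k$. The value is
not $-1$, since $\sigma$ survives from $v$. This proves (R1).

\emph{The block games.} Let $v\in B_j=S_j\setminus S_{j-1}$. A survival strategy
of $\tau$ from $v$ in $\HH(A_j)$ allows only moves of $N_j$. These have
$\hat r\le2j+1$, so none of them becomes $\win_\sigma$ in $\G_j$. An infinite play
of $\G_j$ is also a play of $\HH(A_j)$. So the strategy survives in $\G_j$.

For $\sigma$, we distinguish two cases. If $j=0$, take a survival strategy from
$v$ in $\G$. It never allows $\win_\tau$, which is the only move with $\hat r<0$.
If $j\ge1$, take a winning strategy from $v$ in $\HH(A_{j-1})$. It exists because
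$v\notin S_{j-1}$, and it allows no move of $N_{j-1}$. In both cases all allowed
moves have $\hat r\ge2j$, so none of them becomes $\win_\tau$ in $\G_j$. An
infinite play of $\G_j$ is also a play of the game for which the strategy was
chosen. So the strategy survives in $\G_j$. \qed
\end{proof}

\subsection{Proofs of Sec.~\ref{sec:uba}}

\begin{proof}[of Lemma~\ref{lem:back}]
Given $q$, the letter $a$, and the next level $g$, we compute the label of $q$ one
component at a time. The first consistency condition prescribes $s$. The value $s$,
the formula $\delta(q,a)$, and $g$ determine $\varphi^h(q,a,g)$. Once
$\varphi^p(q,a,g)$ is known, (R1) prescribes $r_p$, because $\hat r_p$ refers only
to the next level. Then $\lfloor r_p/2\rfloor$ and $g$ determine the formula
$\varphi^{p-1}(q,a,g)$ in the block game. Each step evaluates or relabels one
formula.

It remains to check that the prescribed value of $r_p$ is never $-1$ or $\infty$.
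This holds if each player can avoid losing in the round given by
$\varphi^p(q,a,g)$. For $p=h$, player~$s$ can do so by the choice of $s$, and its
opponent can choose the draw. Suppose that $r_p\in\{2j,2j+1\}$, and take $\sigma$
and $\tau$ for the priority $p$. Then $\tau$ can force $\hat r_p\le2j+1$ and
$\sigma$ can force $\hat r_p\ge2j$. So each of them can avoid losing in
$\varphi^{p-1}(q,a,g)$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:tight}]
The valid labelling is the one built from Lemma~\ref{lem:exists} in the proof of
Theorem~\ref{thm:labelling}. So its ranks are at most $2n$, and only finitely many
games $\G^\alpha$ are non-empty. For each of them, Lemma~\ref{lem:exists} gives
the first tightness condition on all but finitely many levels.

The second condition holds on all levels. In a game with an $\ell$-address, all
non-terminal moves are $\ell$-moves, so (R1) makes all ranks even. Hence $m=0$ in
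Lemma~\ref{lem:exists}, and $r_\ell=0$. In $\G^{(\sigma)}$ with $\sigma=h\bmod2$,
player $1-\sigma$ can force $\draw$ at every vertex, so (R1) gives $r_h=0$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cleared}]
Fix $z=(p,\alpha,j)$ and consider $r_p$ in $\G^\alpha$. Equivalence
\eqref{eq:closed} uses only (R1), so it holds here. It shows that all stages $U^t$
of the attractor of $U=V_{\le2j-1}$ lie in $V_{\le2j}$. By induction on $t$, a
vertex $(q,i)$ of rank $2j$ therefore belongs to $U^t$ iff $q\in X_z(i,i+t)$. The
set $D_z(\lambda_i)$ is finite and the stages increase. So the inclusion in (R2)
holds for $j$ iff for every $i$ the zone is cleared on some $[i,k]$. This proves
that the first two conditions are equivalent.

By \eqref{eq:closed}, we also have
$\pre_{z,w_i,\lambda_{i+1}}(D_z(\lambda_{i+1}))=D_z(\lambda_i)$. So a zone that is
cleared on $[i+1,k]$ is cleared on $[i,k]$. Hence the third condition implies the
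second, and the converse is trivial. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:correct}]
We start with the part of a run between two consecutive checkpoints.

\smallskip\noindent\emph{Claim.}
Let $\lambda$ be a consistent labelling of $w$ whose levels $i,\ldots,k$ are tight,
where $i<k$, and let $z\in\Z$. Consider paths over $w_i\ldots w_{k-1}$ that start
in $(\lambda_i,z)$, have the first components $\lambda_i,\ldots,\lambda_k$, and
reach their next checkpoint at level $k$. Such a path exists iff $k$ is the least
number for which $z$ is cleared on $[i,k]$. In that case it is unique and ends in
$(\lambda_k,\nxt(z))$.

\smallskip
For $k=i+1$, the claim restates (U3). Let $k>i+1$. The last transition must be
(U6), the first must be (U4), and the others must be (U5). Reading (U6) and (U5)
backwards, the only possible macrostate at a level $t$ with $i<t<k$ is
\[
(\lambda_t,\,z,\,X_z(t,k),\,X_z(t,k-1)).
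\]
These macrostates are indeed connected by (U5) and (U6). The side condition of
(U4) then reads $X_z(i,k)=D_z(\lambda_i)\ne X_z(i,k-1)$. Since $X_z(i,k)$ grows
with $k$, this says that $k$ is least. This proves the claim.

Call a run \emph{proper} if it starts in a waiting macrostate or in a checkpoint
$(f,z_0)$, and visits infinitely many checkpoints. Let $\lambda$ be the valid
labelling of $w$. By Lemma~\ref{lem:tight}, there is a least $i_0$ such that all
levels from $i_0$ on are tight. We show that $w$ has exactly one proper run.

For existence, take the waiting macrostates $\Win(\lambda_i)$ for $i<i_0$,
followed by $(\lambda_{i_0},z_0)$. They are connected by (U1) and (U2). By
Lemma~\ref{lem:cleared} and the claim, the run can be continued from each
checkpoint to another one.

For uniqueness, take a proper run and let $i_1$ be the level of its first
checkpoint. The zone of this checkpoint is $z_0$. Let $\lambda'_i$ be the first
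component of the macrostate at level $i\ge i_1$. Then
$\lambda'_i=\back_{w_i}(\lambda'_{i+1})$, and we use this equation to define
$\lambda'_i$ for $i<i_1$ as well. The result has a finite range, so it is a
consistent labelling by Lemma~\ref{lem:back}. Every zone of $\Z$ has infinitely
many turns, and by the claim it is cleared in each of them. Every other zone is
empty on all levels $i\ge i_1$, so it is cleared on each $[i,i+1]$ with $i\ge i_1$.
By Lemma~\ref{lem:cleared}, $\lambda'$ is valid, and by
Theorem~\ref{thm:labelling}, $\lambda'=\lambda$.

All levels from $i_1$ on are tight. If $i_1>0$, then level $i_1-1$ is not tight by
(U2). Hence $i_1=i_0$. Reading (U2) and (U1) backwards, the waiting macrostates
are the sets $\Win(\lambda_i)$. The claim determines the rest of the run.

The unique proper run starts in $\Win(\lambda_0)$ or in $(\lambda_0,z_0)$. By
Theorem~\ref{thm:labelling}, $q_0\in\Win(\lambda_0)$ iff $w\in\mathcal{L}(\A)$.
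For both choices of the initial macrostates, the accepting runs are exactly the
proper runs that start in an initial macrostate. Both statements follow. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:size}]
Let $f$ be tight. Since $r_\ell=0$, each of its labels is determined by the
$\ell$-address, which has $d$ entries, and by the parities of the other $d-1$
ranks. Sort the states lexicographically by their $\ell$-addresses. By tightness,
the values $\lfloor r_p/2\rfloor$ of the states with a given $p$-address form an
initial segment of $\omega$. So the first address is $(s,0,\ldots,0)$. Each further
address either equals the previous one or arises from it by increasing one of the
$d$ entries by one and setting all later entries to zero. Hence there are at most
\[
2\cdot n!\cdot(d+1)^{n-1}\cdot2^{n(d-1)}
\]
tight level labellings. Moreover, $|\Z|\le2d(n+1)^{d-1}$, there are at most $3^n$
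pairs $(X,X')$, and there are $2^n$ waiting macrostates. Both $(d+1)^n$ and
$(n+1)^d$ are at most $2^{nd}$, so the total is $n!\cdot2^{\bigO(nd)}$.

Now let $d=2$. There are no more checkpoints than inner macrostates, and
$2^n=\bigO(T(n))$, so it suffices to count the inner macrostates. A tight level
labelling colours each state by a special colour if $s=h\bmod2$, and by its rank
$r_h$ otherwise. For some $m\le n$, these ranks lie in $\{0,\ldots,2m\}$ and all
$m$ odd ones occur. Fix $m$ and $z\in\Z$; there are $\bigO(n^2)$ choices.

The set $D_z(f)$ is the union of at most two colour classes that are determined by
$z$, and at most one of them is an odd rank. The sets $X$ and $X'$ split each of
these classes into three parts. So the macrostate is determined by a colouring
with $2m+6$ colours. If an odd rank was split, choose one of its three parts that
is non-empty. Now $m$ specified colours must occur. Among the other $m+6$ colours,
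fix six, and choose which of these six occur, say $k$ of them. After these at most
$3\cdot2^6$ choices, the colouring takes $m+k$ specified colours and may use $m$
further ones. By naming the former with odd numbers and the latter with even
numbers, we see that there are at most $T(n,m+k)\le T(n)$ such colourings. (Here
$T(n,m')=0$ if $m'=0$ or $m'>n$.) The total is $\bigO(n^2\,T(n))$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Take Yan's NBA with $n-2$ states. Add a fresh initial state and a rejecting sink,
so that it has a single initial state and a successor for every state and letter.
Replace each set of successors by their conjunction. Use priority~1 for the moves
into accepting states and priority~0 for the others. The resulting co-B\"uchi
automaton has $n$ states and accepts a word iff all runs of the NBA on it are
rejecting. So every equivalent NBA has at least $T(n-3)\ge(n-3)!$ states.

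Every interval of at least three priorities contains an even number and its
successor. Shifting priorities by an even number does not change the language, so
the same lower bound holds for $d\ge3$. Together with the upper bound
$n!\cdot2^{\bigO(nd)}$, this gives the three estimates.

For the co-B\"uchi upper bound, by Theorem~\ref{thm:size} it suffices to show
$T(n)\le4n\,T(n-1)$ for $n\ge2$. Take a map counted by $T(n,m)$ and remove the last
element of its domain. For at most $2m\,T(n-1,m)$ maps, the restriction still takes
all odd values. Otherwise it misses exactly the value of the last element, for
which there are $m$ choices. It then takes $m-1$ specified values and may use the
$m$ even ones. At most $T(n-1,m-1)$ such restrictions avoid the value~0. At most
$T(n-1,m)$ take it, since then $0$ can be treated as another specified value.
Altogether, $T(n,m)\le4m\,T(n-1)$. \qed
\end{proof}

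\subsection{Proofs of Sec.~\ref{sec:uses}}

\begin{proof}[of Theorem~\ref{thm:backward}]
We use the Main Theorem of~\cite{PreugschatW17}. For a weak alternating automaton
with $N$ states, whose transitions may contain \emph{true} and \emph{false}, it
gives a backward deterministic automaton with at most $(N+1)^N$ states, $N$
acceptance sets, and an output function on states. At every position of the final
run, the output is the set of states of the weak automaton that accept the
remaining suffix.

Let $F$ be the set of level labellings whose ranks are at most $2n$, and let $\bot$
be a fresh symbol. We define a weak automaton $\R$ over the alphabet
$\Sigma\times(F\cup\{\bot\})$. Its states are $Q\times\Pi$ and they are all
rejecting, so every branch of an accepting run must end in \emph{true}. On a letter
$(a,\bot)$, all transitions are \emph{false}. On a letter $(a,g)$ with $g\in F$,
let $f=\back_a(g)$. The transition of $(q,p)$ is \emph{true} if $r_p(f(q))$ is
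odd. If $r_p(f(q))=2j$, it is obtained from $\varphi^p(q,a,g)$ as follows, where
$\tau=1-(p\bmod2)$:
\begin{itemize}
\item the connective of $\tau$ becomes $\lor$ and the other one becomes $\land$;
\item $\win_\tau$, $\draw$, and the moves $(c,q')$ with $r_p(g(q'))<2j$ become
  \emph{true};
\item the moves $(c,q')$ with $r_p(g(q'))=2j$ become $(q',p)$;
\item all other moves become \emph{false}.
\end{itemize}
Let $\lambda$ be a consistent labelling of $w$ whose levels after $i$ are in $F$,
and consider the word $(w_i,\lambda_{i+1})(w_{i+1},\lambda_{i+2})\ldots$ By
K\H{o}nig's lemma, accepting runs of $\R$ are finite. So for $z=(p,\alpha,j)$ and
$q\in D_z(\lambda_i)$, the state $(q,p)$ accepts this word iff $q\in X_z(i,k)$ for
some $k$. Hence all states of $\R$ accept it iff every zone is cleared on some
$[i,k]$.

Let $P$ and $\rho$ be the states and the transition function of the backward
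deterministic automaton for $\R$. Our automaton has the states
$(F\cup\{\bot\})\times P$. The predecessor of $(g,y)$ over $a$ is
$(f,\rho((a,g),y))$, where $f=\back_a(g)$ if both $g$ and $\back_a(g)$ are in $F$,
and $f=\bot$ otherwise. We keep the $nd$ acceptance sets of the second component.
We add the set of transitions whose source $(f,y)$ has $f\ne\bot$ and the output
$Q\times\Pi$. The initial states are those with $f\ne\bot$ and $q_0\in\Win(f)$.

The levels of the valid labelling $\lambda$ of $w$ lie in $F$ by
Lemma~\ref{lem:tight}. Paired with the final run of the second component, they
form a final run by Lemma~\ref{lem:cleared}. Conversely, take any final run. The
symbol $\bot$ propagates backwards, so by the added acceptance set it occurs only
on a finite prefix. Extend the first components after this prefix backwards with
the functions $\back_a$. This gives a consistent labelling. It is valid by the
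added acceptance set and Lemma~\ref{lem:cleared}, so it equals $\lambda$. Since all
levels of $\lambda$ are in $F$, the prefix is empty. Thus the first component is
$\lambda$, and the second is the unique final run over the word that $w$ and
$\lambda$ determine.

By Theorem~\ref{thm:labelling}, the final run starts in an initial state iff
$w\in\mathcal{L}(\A)$. The number of states is at most
$(2^n(2n+1)^{nd}+1)\cdot(nd+1)^{nd}$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:markov}]
After closing the gaps between the priorities that occur in $\A$, we may assume
that $d=\bigO(|\A|)$. A macrostate of $\U(\A)$ can be written with polynomially
many bits. By Lemma~\ref{lem:back}, one can test in polynomial time whether two
macrostates are connected by a transition. The proof of Theorem~\ref{thm:size}
shows how to list the macrostates in time $2^{\bigO(n(d+\log n))}$. The time bound
now follows from $\mathrm{NC}\subseteq\mathrm{P}$.

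The same observations show that $\U(\A)$ can be generated in polynomial space. A
function in NC is computable in polylogarithmic space, and here its input has
exponential size. By recomputing bits on demand, we can compose the generation of
$\U(\A)$, the algorithm of~\cite{BaierKKMW23}, and the comparison with the
threshold within polynomial space. Deciding whether the probability is positive is
PSPACE-hard already for NBAs (see~\cite{CourcoubetisY95}). \qed
\end{proof}

\end{document}
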